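\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nb}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Approximation by Complete Minimal Surfaces of Finite Total
Curvature in $\R^3$: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of L\'opez's theorem on uniform approximation by
complete minimal surfaces of (weak) finite total curvature in $\R^3$ with
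prescribed conformal structure and flux. The period problem is solved by an
elementary lemma: a dense subspace of a complex normed space is dense in
every level set of finitely many continuous linear and quadratic forms. The
lemma has no nondegeneracy hypothesis, and we apply it once to each of the
two spinors of the surface.
\end{abstract}

\section{Introduction}

The theorems of Runge and Mergelyan approximate holomorphic functions on
compact planar sets by rational functions, and Bishop \cite{bishop} and
Royden \cite{royden} carried them over to Riemann surfaces. For minimal
surfaces, the counterparts of rational functions are the complete surfaces
of finite total curvature (FTC), whose Weierstrass data are meromorphic on a
compact Riemann surface \cite{chern,osserman}. The corresponding
approximation theorem is due to L\'opez \cite{lopez}. Our purpose is to give
a short proof of it in its full generality.

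Some notation is needed for the statement. Throughout, $\nb$ is an open
Riemann surface. A {\em region} is a closed connected subset of $\nb$ that is
a topological surface, possibly with boundary. It has {\em finite conformal
type} if it is conformally a compact Riemann surface, possibly bordered, minus
finitely many interior points. A conformal minimal immersion has {\em weak
finite total curvature} (WFTC) if it has FTC on every region of finite
conformal type. Its {\em flux} $p_X(\gamma)$ on a loop $\gamma$ is the integral
of the conormal vector along $\gamma$.

\begin{definition}
For a finite disjoint union $M$ of regions, $\M(M)$ is the set of complete
conformal minimal immersions $M\to\R^3$ of WFTC that extend as conformal
minimal immersions to a neighborhood of $M$.
\end{definition}

\begin{quote}
{\bf Theorem I (L\'opez's Fundamental Approximation Theorem):} {\em Let
$S=M\cup\beta\subset\nb$, where $M$ is a finite disjoint union of regions of
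finite conformal type and $\beta$ is a finite union of smooth compact Jordan
arcs and curves with finitely many mutual intersections. Either $M$ or $\beta$
may be empty. Suppose that no component of $\nb-S$ is relatively compact. Let
$X:S\to\R^3$ and $N:S\to\mathbb{S}^2$ be compatible maps\footnote{That is,
they define a marked immersion in the sense of Definition \ref{def:marked}.
The smooth conformal maps considered in \cite{lopez} do so.} and let
$q:H_1(\nb,\Z)\to\R^3$ be a homomorphism such that
\begin{itemize}
\item $X|_M\in\M(M)$, with Gauss map $N|_M$,
\item $X|_\beta$ is an immersion with normal field $N|_\beta$, and
\item $q=p_X$ on loops in $S$.
\end{itemize}
Then there are $Y_n\in\M(\nb)$ with flux $q$ and Gauss maps $N_n$ such that
$Y_n-X\to0$ and $N_n-N\to0$ uniformly on $S$.}
\end{quote}

The convergence is uniform also on the ends of $M$. The following is the
simplest special case.

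\begin{quote}
{\bf Theorem II (Basic Approximation Theorem):} {\em If $\nb$ has finite
conformal type and $M$ is a compact region whose complement has no relatively
compact components, then each $X\in\M(M)$ is a uniform limit of complete
conformal minimal immersions $\nb\to\R^3$ of FTC having the flux of $X$ on
$M$.}
\end{quote}

Interpolation was added to these results in \cite{acl}, and they were
extended to $\R^n$ in \cite{al22} and to non-orientable surfaces in
\cite{al26}; see also \cite[Chapter 4]{afl}. For compact $M$, Alarc\'on and
L\'arusson \cite{alar} found a more conceptual proof, valid for many other
directed immersions, which rests on algebraic Oka theory. All these proofs
build a family of deformations whose period map has surjective derivative,
and then invert that map. This calls for a preliminary perturbation of the
flat pieces of $X$. One must also keep the period correction from creating
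branch points or cancelling poles. In \cite{lopez}, completeness on an
arbitrary $\nb$ requires in addition a Jorge--Xavier labyrinth \cite{jx} and
another period correction.

We avoid these steps. In terms of spinors $(u,v)$, the periods are the
integrals of $u^2$, $uv$ and $v^2$. With one spinor fixed, they are linear and
quadratic forms in the other. Lemma \ref{lem:key} says that such forms can be
preserved exactly, at no cost, in any complex linear approximation theorem.
So we approximate $u$ and then $v$, and no correction is needed afterwards.
Prescribing their values on a few extra discs and points then rules out
branch points and gives completeness. Apart from classical facts about
surfaces and minimal ends, the only tool is the scalar theorem of Bishop and
Royden.

Several ingredients are borrowed. The use of spinors (see \cite{kusner}),
their approximation one after the other, and the final exhaustion come from
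\cite{lopez}. Poles are forced by the maximum principle as in
\cite[Section 2.1]{alar}. Making two functions large on complementary pieces
of a collar is a familiar way of constructing proper maps; compare
\cite{al12}. The linear case of Lemma \ref{lem:key} is the Walsh--Yamabe lemma
\cite{yamabe,deutsch}. Diagonalizing several forms on successively chosen
vectors goes back to Brauer \cite{brauer}, and a related quadratic
perturbation is used for flat pieces in \cite[Section 3]{al22}. We have not
found Lemma \ref{lem:key} itself in the literature.

Section \ref{sec:pre} contains the approximation lemmas, and Section
\ref{sec:rep} the Weierstrass and spinorial representations. Theorem I is
proved in Section \ref{sec:main}, first for $\nb$ of finite conformal type
and then in general.

\section{Preliminaries on Riemann surfaces}\label{sec:pre}

\subsection{Punctures and admissible subsets}

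Let $\nb^c$ be the Riemann surface obtained by filling in all the ends of
$\nb$ that are conformally punctured discs. The set $E=\nb^c-\nb$ of
{\em punctures} is closed and discrete, and $\nb$ has finite conformal type
exactly when $\nb^c$ is compact. For $S\subset\nb$ we write $S^c$ for the
closure of $S$ in $\nb^c$. If $\Omega$ is a region of finite conformal type,
then $\Omega^c$ is compact and the punctures it contains are interior points.

\begin{definition}
A set $S=M\cup\beta$ as in Theorem I is {\em admissible} if
$\emptyset\neq S\neq\nb$.
\end{definition}

Theorem I is trivial for $S=\nb$, and an empty $S$ may be replaced by a disc,
so only admissible sets matter. For these, $S^c$ is compact, and the condition
on $\nb-S$ says that {\em every relatively compact component of $\nb^c-S^c$
contains a puncture}.

The set $\beta-M$ has finitely many components. Otherwise it would contain
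arbitrarily short arcs with both ends on $\partial M$, and such an arc,
together with a short arc of $\partial M$, encloses a relatively compact
component of $\nb-S$. Thus $S$ is the union of $M$ and a finite graph with
smooth edges, which meets $M$ only at vertices.

\subsection{Approximation on compact Riemann surfaces}

We use two standard facts about open Riemann surfaces \cite{forster}: every
holomorphic line bundle is trivial, and two holomorphic functions without
common zeros generate the unit ideal.

For a compact set $K$, let $\A(K)$ be the space of continuous functions on $K$
that are holomorphic in $K^\circ$, with the supremum norm. Define $\A(K,L)$ in
the same way for sections of a holomorphic line bundle $L$, using any
Hermitian metric. The next statement combines Bishop's theorem \cite{bishop}
with \cite[Theorem 10]{royden}; see also \cite[Section 2]{ffw}.

\begin{theorem}[Bishop, Royden]\label{th:runge}
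Let $R$ be a compact Riemann surface, $F\subset R$ a nonempty finite set, and
$K\subset R-F$ a compact set such that every component of $R-K$ meets $F$.
Then the meromorphic functions on $R$ with poles only in $F$ are dense in
$\A(K)$.
\end{theorem}

\begin{lemma}\label{lem:bundle}
For $R,F,K$ as above and any holomorphic line bundle $L$ on $R$, the
meromorphic sections of $L$ with poles only in $F$ are dense in $\A(K,L)$.
\end{lemma}

\begin{proof}
Fix $P\in F$. By Riemann--Roch, $L\otimes\mathcal{O}(kP)$ has no base points
for large $k$. Hence $L$ has meromorphic sections $\sigma_1,\sigma_2$ that are
holomorphic and without common zeros on $R-\{P\}$. By the two facts above,
each $f\in\A(K,L)$ can be written as $f_1\sigma_1+f_2\sigma_2$ with
$f_1,f_2\in\A(K)$. Apply Theorem \ref{th:runge} to $f_1$ and $f_2$.
\end{proof}

\subsection{Approximation with quadratic constraints}

\begin{lemma}\label{lem:key}
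Let $V$ be a dense linear subspace of a complex normed space $H$. Let
$\ell:H\to\C^m$ be continuous and linear, let $b:H\times H\to\C^n$ be
continuous, symmetric and bilinear, and put $Q(h)=b(h,h)$. Then every
$f\in H$ is the limit of a sequence $f_k\in V$ with $\ell(f_k)=\ell(f)$ and
$Q(f_k)=Q(f)$.
\end{lemma}

\begin{proof}
We first recall the linear case.
\begin{itemize}
\item[$(*)$] If $\Lambda$ is a continuous linear map from $H$ to a finite
dimensional space, then $V$ meets every fiber of $\Lambda$ in a dense subset of
that fiber.
\end{itemize}
Indeed, $\Lambda(V)$ is dense in $\Lambda(H)$ and so equals it. Choose a linear
right inverse $\rho:\Lambda(H)\to V$. If $g_k\in V$ tend to $g$, then the
vectors $g_k+\rho\Lambda(g-g_k)\in V$ tend to $g$ and lie in its fiber.

Say that $g$ and $h$ are {\em orthogonal} if $b(g,h)=0$. Choose
$h_1,\dots,h_r\in V\cap\ker\ell$, orthogonal to $f$ and to one another, such
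that $Q(h_1),\dots,Q(h_r)$ are linearly independent and $r\in\{0,\dots,n\}$ is
as large as possible. Set
\begin{gather*}
T=\operatorname{span}\{Q(h_1),\dots,Q(h_r)\},\\
W=\{h\in\ker\ell:\ h\text{ is orthogonal to }f,h_1,\dots,h_r\}.
\end{gather*}
The maximality of $r$ gives $Q(V\cap W)\subset T$. By $(*)$, $V\cap W$ is dense
in $W$, and therefore $Q(W)\subset T$.

By $(*)$ again, there are $w_k\in W$ with $w_k\to0$ and $f+w_k\in V$. The
vectors $Q(w_k)$ lie in $T$ and tend to $0$. Taking square roots of their
coordinates, we can write
\[
-Q(w_k)=\sum_{i=1}^r t_{ik}^2\,Q(h_i),\qquad t_{ik}\in\C,\quad
\lim_{k\to\infty}t_{ik}=0.
\]
Put $f_k=f+w_k+\sum_i t_{ik}h_i$. Then $f_k\in V$, $f_k\to f$ and
$\ell(f_k)=\ell(f)$. Since $f,w_k,h_1,\dots,h_r$ are mutually orthogonal,
\[
Q(f_k)=Q(f)+Q(w_k)+\sum_i t_{ik}^2\,Q(h_i)=Q(f).\qedhere
\]
\end{proof}

\begin{remark}
No rank condition is imposed on $Q$ or on its derivative at $f$. This is why
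flat surfaces will need no special treatment. Complex scalars are essential:
in a real Hilbert space, for a unit vector $f\notin V$, the form
$\|h\|^2-\langle h,f\rangle^2$ vanishes at $f$ but at no nonzero point of $V$.
\end{remark}

Lemmas \ref{lem:bundle} and \ref{lem:key} give the statement that we shall use.

\begin{corollary}\label{cor:key}
Let $R,F,K,L$ be as in Lemma \ref{lem:bundle}, and fix finitely many
continuous linear and quadratic forms on $\A(K,L)$. Every $f\in\A(K,L)$ is a
uniform limit on $K$ of meromorphic sections of $L$, with poles only in $F$,
on which each of the forms takes the same value as on $f$.
\end{corollary}

\section{Analytic representations of minimal surfaces}\label{sec:rep}

Let $\Q=\{z\in\C^3-\{0\}:z_1^2+z_2^2+z_3^2=0\}$. A map $X$ into $\R^3$ is a
conformal minimal immersion if and only if $\Phi_X=2\partial X$ is a holomorphic
$1$-form with values in $\Q$. In that case $dX=\re\Phi_X$. For a tangent vector
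$\xi$, the Gauss map $N$ satisfies
\begin{equation}\label{eq:phi}
\Phi_X(\xi)=dX(\xi)-i\,N\wedge dX(\xi),
\end{equation}
and so, for $\xi\ne0$ and any loop $\gamma$,
\begin{equation}\label{eq:gauss}
N=\frac{2\,\im\Phi_X(\xi)\wedge\re\Phi_X(\xi)}{|\Phi_X(\xi)|^2},\qquad
p_X(\gamma)=-\im\int_\gamma\Phi_X .
\end{equation}
The immersion is complete and of FTC near a puncture if and only if $\Phi_X$
extends meromorphically with a pole there \cite{chern,osserman}.

\subsection{Minimal surfaces on admissible subsets}

\begin{definition}\label{def:marked}
A {\em marked immersion} on an admissible set $S=M\cup\beta$ is a continuous map
$X:S\to\R^3$ together with a continuous $\Q$-valued $(1,0)$-form $\Phi_X$ on $S$
such that $X|_M\in\M(M)$, $\Phi_X=2\partial X$ on $M$, and $dX=\re\Phi_X$ along
$\beta$. Its Gauss map and flux are defined by \eqref{eq:gauss}. We write
$\M^*(S)$ for the set of marked immersions.
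\end{definition}

A pair $(X,N)$ as in Theorem I determines $\Phi_X$ on $M$ and along each arc by
\eqref{eq:phi}. Compatibility means that these forms fit together continuously
where the pieces meet, which the smoothness and conformality assumptions of
\cite[Section 3.1]{lopez} guarantee.

Measure $1$-forms with a fixed conformal metric on $\nb^c$, and put
\[
\|Y-X\|_S=\sup_S\big(|Y-X|+|\Phi_Y-\Phi_X|\big).
\]
Since $\Phi_X$ has no zeros and has poles at the punctures in $S^c$, we have
$\inf_S|\Phi_X|>0$. By \eqref{eq:gauss}, $\|Y_n-X\|_S\to0$ therefore implies
uniform convergence of the Gauss maps on $S$.

\subsection{The spinorial representation}

The map
\[
\pi:\C^2-\{0\}\to\Q,\qquad \pi(u,v)=\big(u^2-v^2,\ i(u^2+v^2),\ 2uv\big),
\]
is a two-sheeted holomorphic covering, and $|\pi(u,v)|=\sqrt2\,(|u|^2+|v|^2)$.
It gives an explicit form of the well-known fact (see \cite[Chapter 3]{afl})
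that integrals along an arc can be adjusted at will.

\begin{lemma}\label{lem:arc}
Let $\Phi$ be a continuous $\Q$-valued $(1,0)$-form along a smooth arc $\alpha$.
For each $c\in\C^3$ there is another such form $\Phi_c$, equal to $\Phi$ near
the endpoints, with $\int_\alpha\Phi_c=\int_\alpha\Phi+c$. Moreover,
$\Phi_c\to\Phi$ uniformly as $c\to0$.
\end{lemma}

\begin{proof}
Write $\Phi(\alpha'(t))=\pi(\psi(t))$ with $\psi$ continuous. Choose pairwise
independent $w_1,w_2,w_3\in\C^2$ and a small interior interval on which $\psi$
is never proportional to any $w_i$. Take real continuous functions
$h_1,h_2,h_3$, with disjoint supports in that interval, such that
$\int h_i\psi\,dt=0$ and $\int h_i^2\,dt=1$. This is possible because the first
equation imposes only four real linear conditions.

Three points of a smooth conic are not collinear, so the $\pi(w_i)$ form a
basis of $\C^3$. Write $c=\sum t_i^2\,\pi(w_i)$ and put
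$\psi_c=\psi+\sum t_ih_iw_i$. Then $\psi_c$ has no zeros, and
$\Phi_c(\alpha')=\pi(\psi_c)$ has the required integral because the cross terms
integrate to zero.
\end{proof}

\begin{lemma}\label{lem:spin}
Let $\nb$ have finite conformal type, let the admissible set $S$ be a
deformation retract of $\nb$, and let $X\in\M^*(S)$. There is a holomorphic line
bundle $L$ on $\nb^c$ with the following properties.
\begin{enumerate}[(i)]
\item Products of two sections of $L$ are identified with $1$-forms. The square
of a local frame is holomorphic and zero-free in $\nb$, and has a pole of some
order $m_e\geq0$ at each $e\in E$.
\item $\Phi_X=\pi(u_0,v_0)$ for two sections $u_0,v_0\in\A(S^c,L)$ without
common zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a holomorphic $1$-form $\omega$ without zeros on $\nb$. Pull back the
covering $\pi$ by $\Phi_X/\omega:S\to\Q$, and extend the resulting double cover
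of $S$ to $\nb$ by means of the retraction. Let $L$ be the line bundle on $\nb$
whose sections are the odd functions on this cover. The product of two sections
is a function on $\nb$, which we multiply by $\omega$ to get a $1$-form. The
tautological lift of $\Phi_X/\omega$ is a pair $(u_0,v_0)$ of sections over $S$
with $\pi(u_0,v_0)=\Phi_X$.

To extend $L$ over $e\in E$, we choose a frame on a punctured disc about $e$ and
declare it to be a frame at $e$. If $e\in S^c$, one of $u_0^2,v_0^2$ has a pole
of the same order as $\Phi_X$. We choose the corresponding section; the other
one is bounded relative to it, and so is holomorphic at $e$. If $e\notin S^c$,
take any frame $\sigma$ on the punctured disc $0<|z|<1$, and write
$\sigma^2=z^k\exp(h)\,dz$ with $k\in\Z$ and $h$ holomorphic there. Multiplying
$\sigma$ by $\exp(-h/2)$ and a power of $z$ gives a frame whose square is $dz$
or $dz/z$.
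\end{proof}

\section{Approximation by complete minimal surfaces with FTC}\label{sec:main}

We first assume that $\nb$ has finite conformal type. Given an admissible set
$S=M\cup\beta$, put $E_0=E\cap S^c$ and $E_1=E-S^c$. Every component of
$\nb^c-S^c$ meets $E_1$; in particular, $E_1\ne\emptyset$. Fix pairwise disjoint
closed discs $D_e\subset\nb^c-S^c$, $e\in E_1$, with $e\in D_e^\circ$.

\begin{theorem}[Finite conformal type]\label{th:finite}
Let $X\in\M^*(S)$, let $q:H_1(\nb,\Z)\to\R^3$ be a homomorphism equal to $p_X$
on loops in $S$, and let $\epsilon,C>0$. There is $Y\in\M(\nb)$ such that
$\|Y-X\|_S<\epsilon$, $p_Y=q$, and every path from $S$ to
$\bigcup_e\partial D_e$ has length at least $C$ in the metric induced by $Y$.
\end{theorem}

After two normalizations of $S$, the proof has three phases.
\begin{enumerate}[(I)]
\item Approximate $u_0$ by a section with a pole at each point of $E_1$.
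\item Approximate $v_0$ by a section having no zero in common with the first.
\item Integrate.
\end{enumerate}

\subsection{Proof of Theorem \ref{th:finite}}

\begin{proposition}\label{pro:smooth}
We may assume that $M$ is nonempty and has smooth boundary.
\end{proposition}

\begin{proof}
If $M=\emptyset$, add to $S$ a small closed disc disjoint from $S$ and the
$D_e$, and let $X$ be flat on it.

The map $X|_M$ extends as a conformal minimal immersion $X'$ to a neighborhood
of $M$. Enlarge $M$ to $M'$ by adding thin collars with smooth outer boundary,
in such a way that the edges of $S$ meet the collars only in short arcs issuing
from $\partial M$. Such collars exist by the Schoenflies theorem. The set
$S'=M'\cup\beta$ is admissible, misses the $D_e$, and deformation retracts
onto $S$.

Let $\Phi'$ be $\Phi_{X'}$ on $M'$ and $\Phi_X$ on $\beta-M'$, except on short
arcs next to $\partial M'$, where we interpolate within $\Q$. The two forms
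agree on $M$, so $\sup_S|\Phi'-\Phi_X|\to0$ as the collars shrink. Lemma
\ref{lem:arc}, applied to a fixed subarc in the middle of each edge, makes the
integrals of $\Phi'$ and $\Phi_X$ along that edge equal and keeps this
convergence. Integrating $\re\Phi'$ along the edges now extends $X'|_{M'}$ to a
marked immersion on $S'$ which agrees with $X$ at the vertices. It has the same
flux as $X$, and $\|X'-X\|_S$ is as small as we wish.
\end{proof}

\begin{proposition}\label{pro:retract}
We may also assume that the components of $\nb^c-S^c$ are open discs
$U_e\supset D_e$, one for each $e\in E_1$, and that $S$ is a deformation retract
of $\nb$.
\end{proposition}

\begin{proof}
Cutting $\nb^c$ along $S^c$ produces finitely many compact bordered surfaces,
each containing at least one $D_e$. By the classification of surfaces, we can
cut them further into discs containing exactly one $D_e$ each, along disjoint
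smooth arcs $\alpha_1,\dots,\alpha_r$ that avoid the $D_e$ and meet $S$ only at
their endpoints. The set $S'=S\cup\bigcup\alpha_i$ is admissible, and pushing
away from the points of $E_1$ retracts $\nb$ onto it. It remains to extend $X$
to a marked immersion on $S'$ with flux $q$.

As $\Q$ is connected, $\Phi_X$ has a continuous $\Q$-valued extension $\Phi$ to
$S'$. The homomorphism $q+\im\int\Phi$ on $H_1(S',\Z)$ vanishes on loops in $S$.
Since $\R^3$ is divisible, it therefore factors through
$H_1(S',S;\Z)=\bigoplus\Z\alpha_i$, say with value $b_i\in\R^3$ on $\alpha_i$.
Use Lemma \ref{lem:arc} to subtract $b_i$ from $\im\int_{\alpha_i}\Phi$, and to
make $\re\int_{\alpha_i}\Phi$ equal to the difference of the values of $X$ at
the endpoints. Integrating $\re\Phi$ along the $\alpha_i$ gives the extension.
\end{proof}

Write $R=\nb^c$ and $K=S^c$, and take $L,u_0,v_0$ from Lemma \ref{lem:spin}.
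Choose piecewise smooth loops $\gamma_1,\dots,\gamma_n$ in $S$ that generate
$H_1(\nb,\Z)$. Fix a point $P_0\in M^\circ$ and a holomorphic frame $s$ of $L$
over the open surface $R-\{P_0\}$.

For $e\in E_1$, let $T_e\subset U_e$ be a closed annulus attached to $D_e$ along
$\partial D_e$. Write it as a union $T_e=A_e\cup B_e$ of two closed discs, and
put $A=\bigcup A_e$ and $B=\bigcup B_e$. Take $\lambda>0$ so large that
\begin{enumerate}[(a)]
\item $|u_0/s|<\lambda$ on $K-K^\circ$, and
\item every path crossing some $T_e$ has length at least $C$ for the length
element $\lambda^2|s^2|$.
\end{enumerate}

\subsubsection{First phase: the spinor $u$}

Extend $u_0$ to $K\cup A$ by setting $u_0=2\lambda s$ on $A$. The components of
$R-(K\cup A)$ are the sets $U_e-A_e$, so Corollary \ref{cor:key} applies with
$F=E_1$. Integrals along the $\gamma_j$ and Taylor coefficients at interior
points of $K$ are continuous for the supremum norm. Hence there is a meromorphic
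section $u$, with poles only in $E_1$ and as close to $u_0$ on $K\cup A$ as we
wish, such that
\begin{equation}\label{eq:u}
\int_{\gamma_j}u^2=\int_{\gamma_j}u_0^2,\qquad
\int_{\gamma_j}uv_0=\int_{\gamma_j}u_0v_0,\qquad
\operatorname{ord}_e(u-u_0)\geq m_e
\end{equation}
for all $j$ and all $e\in E_0$.

We take $u$ so close that $|u/s|>\lambda$ on $A$ and, by (a), $|u/s|<\lambda$ on
$K-K^\circ$. For $e\in E_1$, the function $u/s$ is then larger on
$A_e\subset U_e$ than on $\partial U_e$. By the maximum principle it has a pole
in $U_e$, which can only be $e$. Thus {\em $u$ has a pole at every point of
$E_1$}.

\subsubsection{Second phase: the spinor $v$}

Let $Z$ be the set of zeros of $u$ outside $K\cup B$. It is finite and disjoint
from $E_1$. Extend $v_0$ by setting $v_0=2\lambda s$ on $B\cup Z$. The sets
$U_e-(B_e\cup Z)$ are connected, so Corollary \ref{cor:key} applies on
$K\cup B\cup Z$. It gives a meromorphic section $v$, with poles only in $E_1$
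and as close to $v_0$ on $K\cup B\cup Z$ as we wish, such that
\begin{equation}\label{eq:v}
\int_{\gamma_j}v^2=\int_{\gamma_j}v_0^2,\qquad
\int_{\gamma_j}uv=\int_{\gamma_j}uv_0,\qquad
\operatorname{ord}_e(v-v_0)\geq m_e
\end{equation}
for all $j$ and all $e\in E_0$.

We take $v$ so close that $|v/s|>\lambda$ on $B\cup Z$. Then $u$ and $v$ have no
common zero outside $K$. If both approximations are close enough, they have none
on $K$ either, since $u_0$ and $v_0$ have none.

\subsubsection{Third phase: the immersion}

The form $\Psi=\pi(u,v)$ is meromorphic on $R$, and is holomorphic with values
in $\Q$ on $\nb$. By \eqref{eq:u} and \eqref{eq:v}, the forms $u^2,uv,v^2$ have
the same periods as $u_0^2,u_0v_0,v_0^2$. Hence
$\int_{\gamma_j}\Psi=\int_{\gamma_j}\Phi_X=-i\,q(\gamma_j)$, and
\[
Y(P)=X(P_0)+\re\int_{P_0}^P\Psi
\]
is a well-defined conformal minimal immersion of $\nb$ with flux $q$.

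At $e\in E_0$, the conditions on the orders show that $\Psi-\Phi_X$ is
holomorphic, so $\Psi$ has a pole there. At $e\in E_1$, the form $u^2$ has a
pole because $u$ does and $m_e\ge0$, so $\Psi$ has one too. Therefore $Y$ is
complete and of FTC.

As $(u,v)\to(u_0,v_0)$ on $K$, we have $\Psi-\Phi_X\to0$ uniformly on $K$. This
is clear away from $E_0$, and follows near $E_0$ from the maximum principle.
The points of $S$ can be joined to $P_0$ by paths in $S$ of uniformly bounded
length in the metric of $R$. Integrating along them gives $\|Y-X\|_S<\epsilon$
once the approximations are close enough.

Finally, the length element of $Y$ is $|u^2|+|v^2|$, which exceeds
$\lambda^2|s^2|$ on each $T_e=A_e\cup B_e$. A path from $S$ to $\partial D_e$
crosses $T_e$, so by (b) its length is at least $C$. This proves Theorem
\ref{th:finite}.\qed

\subsection{The case of an arbitrary open Riemann surface}

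\begin{theorem}[General case]\label{th:general}
Let $S$ be admissible in an open Riemann surface $\nb$, let $X\in\M^*(S)$, and
let $q:H_1(\nb,\Z)\to\R^3$ be a homomorphism equal to $p_X$ on loops in $S$. For
every $\epsilon>0$ there is $Y\in\M(\nb)$ with $\|Y-X\|_S<\epsilon$ and $p_Y=q$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:finite} we may suppose that $\nb^c$ is not compact. Exhaust
$\nb^c$ by smoothly bounded compact regions $W_j$, $j\geq1$, such that
$S^c\subset W_1^\circ$, $W_j\subset W_{j+1}^\circ$,
$\partial W_j\cap E=\emptyset$, and $\nb^c-W_j$ has no relatively compact
components. The sets $S_0=S$ and $S_j=W_j-E$ are admissible. Starting from
$X_0=X$, we construct $X_j\in\M(S_j)$, $j\geq1$, with flux $q$ such that, for
all $j\geq0$,
\begin{enumerate}[(i)]
\item $\|X_{j+1}-X_j\|_{S_j}<2^{-j-2}\min\{\epsilon,\mu_0,\dots,\mu_j\}$, where
$\mu_k=\inf_{S_k}|\Phi_{X_k}|>0$, and
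\item every path in $S_{j+1}$ from $S$ to $\partial W_{j+1}$ has
$X_{j+1}$-length at least $j+1$.
\end{enumerate}

Suppose that $X_j$ is given. Embed a neighborhood of $W_{j+1}$ conformally in a
compact Riemann surface $R$ so that $R-W_{j+1}^\circ$ consists of disjoint closed
discs, which we call caps. Remove from $R$ the set $E\cap W_{j+1}$ and one
interior point of each cap. The resulting surface $\nb'$ has finite conformal
type and deformation retracts onto $S_{j+1}$, so $q$ induces a homomorphism on
$H_1(\nb',\Z)$.

A component of $R-S_j^c$ either contains a cap or is a relatively compact
component of $\nb^c-S_j^c$. In both cases it contains a puncture of $\nb'$, so
$S_j$ is admissible in $\nb'$. Apply Theorem \ref{th:finite} to $X_j$ in $\nb'$,
with $C=j+1$ and with the caps among the discs $D_e$. The restriction of the
result to $S_{j+1}$ is the required $X_{j+1}$.

By (i), the $X_j$ and their derivatives converge locally uniformly. The limit is
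a harmonic map $Y:\nb\to\R^3$ such that $\Phi_Y$ takes values in $\Q\cup\{0\}$,
$p_Y=q$, $\|Y-X\|_S<\epsilon$, and
\[
|\Phi_Y-\Phi_{X_j}|\leq\tfrac12\mu_j\leq\tfrac12|\Phi_{X_j}|
\quad\text{on }S_j .
\]
Hence $\Phi_Y$ has no zeros, and it is meromorphic on $\nb^c$ with a pole at
every puncture. So $Y$ is a conformal minimal immersion, and it has FTC on every
region $\Omega$ of finite conformal type, because $\Omega^c$ is compact.

Consider a divergent path in $\nb$ starting in $S$. If it stays in some $W_j$,
it tends to a puncture and has infinite length. Otherwise it reaches every
$\partial W_j$, and by (ii) and the last inequality its length is at least $j/2$
for all $j$. Thus $Y$ is complete.
\end{proof}

Theorem I follows, since convergence for $\|\cdot\|_S$ implies uniform
convergence of the maps and of their Gauss maps. For Theorem II it is enough to
extend $p_X$ to $H_1(\nb,\Z)$. This is possible because $\nb$ retracts onto $M$
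with finitely many arcs attached, as in Proposition \ref{pro:retract}, so that
$H_1(M,\Z)$ injects into $H_1(\nb,\Z)$.

\end{document}
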